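\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FSym}{\mathrm{FSym}}
\newcommand{\FAlt}{\mathrm{FAlt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dlk}{\mathrm{lk}_{\downarrow}}

\title{Finitely Presented Quasi-Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The group $QV$ of quasi-automorphisms of the binary tree has type $F_{\infty}$. We will show that such examples can arise only from self-similar, tree-like graphs. If a connected locally finite graph admits a finitely presented group of piecewise isometric quasi-automorphisms that contains the finitary alternating group, then the graph is context-free in the sense of Muller and Schupp. If the graph is also deterministically labelled, then the group embeds in $QV$.

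We also show that the quasi-automorphism group of the Cayley graph of an infinite finitely generated group $H$ is finitely presented if and only if it has type $F_{\infty}$, if and only if $H$ is virtually free and not virtually cyclic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite, connected, locally finite graph, possibly with labels. A \emph{quasi-automorphism} of $\Gamma$ is a permutation of the vertices that respects edges and labels outside a finite set. These permutations form a group $Q(\Gamma)$, which always contains the group $\FSym$ of finitely supported permutations and its alternating subgroup $\FAlt$. The ordered binary tree gives the group $QV$, an extension of $\FSym$ by Thompson's group $V$. A union of $n$ differently labelled rays gives Houghton's group $H_{n}$.

Many groups of this kind have good finiteness properties. Brown \cite{Brown} proved that $H_{n}$ has type $F_{n-1}$ but not $F_{n}$. Audino, Aydel, and Farley \cite{AAF} proved that $QV$ has type $F_{\infty}$, answering a question of Nucinkis and St.~John-Green \cite{NJG}, and they closed by considering how far the result might extend beyond regular trees. Related general theorems are due to Farley and Hughes \cite{FH1, FH2} and to Matui \cite{Matui}. All of this work starts from a given self-similar structure and deduces finiteness properties from it. A second line of research comes from Lehnert's conjecture that $QV$ contains every group with context-free coword problem. Bleak, Matucci, and Neunh\"{o}ffer \cite{BMN} showed that $QV$ and $V$ embed in each other. Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR} and, independently, Jaspars \cite{Jaspars} have recently characterized the finitely generated subgroups of $V$ by their actions on context-free graphs. These are the graphs, introduced by Muller and Schupp \cite{MS2}, that have only finitely many types of cones.

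Our goal is to reverse the usual implication: we start with an arbitrary graph, and recover a self-similar tree-like structure from a finite presentation. We work with \emph{piecewise isometric} quasi-automorphisms, meaning those that preserve distances on each component of the complement of some finite set. On a tree, on a labelled Cayley graph, or on an isometrically embedded subgraph of a labelled Cayley graph, every quasi-automorphism is piecewise isometric. Let $G$ be a group of piecewise isometric quasi-automorphisms of $\Gamma$ that contains $\FAlt$. We will prove the following.
\begin{enumerate}
\item If $G$ is finitely presented, or merely of type $FP_{2}$ over $\mathbb{Q}$, then $\Gamma$ is context-free (Theorem \ref{theorem:main}). Nothing is assumed about the ends, the labels, or the automorphisms of $\Gamma$.
\item If, in addition, $\Gamma$ is deterministically labelled, then $G$ embeds in $QV$ (Theorem \ref{theorem:universal}). Thus $QV$ is universal among the finitely presented groups of this kind. The finitely generated ones, by contrast, contain all finitely generated groups as subgroups.
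\item If $\Gamma$ is the labelled Cayley graph of an infinite finitely generated group $H$, then the properties $FP_{2}$, $F_{2}$, and $F_{\infty}$ are equivalent for $Q(\Gamma)$. They hold exactly when $H$ is virtually free and not virtually cyclic (Theorem \ref{theorem:Cayley}).
\end{enumerate}
We do not know whether (1) remains true for quasi-automorphisms that are not piecewise isometric.

Here is an outline of the argument. Section \ref{section:graphs} contains the definitions and reduces context-freeness to a bottleneck property. Section \ref{section:main} proves (1). If the bottleneck property fails, we find two distant transpositions whose commutation does not follow from short relations. The idea of testing finite presentability on distant commutators is familiar from wreath products \cite{Baumslag, Cornulier}. The difficulty here is that the generators cut and reassemble the graph, so that a large loop may be destroyed as we move it. We control the damage with a cost function and an averaging argument. Section \ref{section:QV} proves (2), by exchanging the roles of $\Gamma$ and the Schreier graph of $G$. Section \ref{section:Finfinity} proves (3), using Brown's criterion with a non-linear height function. Section \ref{section:generalization} discusses the hypotheses.

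\section{Quasi-automorphisms and context-free graphs} \label{section:graphs}

\subsection{Definition of quasi-automorphism groups}

All graphs will be infinite, connected, and locally finite. Vertices and oriented edges carry labels from an arbitrary set; an unlabelled graph is one whose labels are all equal. We write $X$ for the vertex set of $\Gamma$ and $d$ for the path metric. We fix a basepoint $o \in X$, and call $|p| = d(o,p)$ the \emph{norm} of $p$.

\begin{definition} (Quasi-automorphisms)
An injective partial map $\phi$ from $X$ to $X$ is \emph{regular at $p$} if it is defined at $p$ and at the neighbors of $p$, carries these neighbors onto the neighbors of $\phi p$, and preserves the labels of $p$ and of the edges at $p$. A \emph{quasi-automorphism} is a bijection of $X$ that is regular at all but finitely many vertices.

A quasi-automorphism $g$ is \emph{piecewise isometric} if there is a finite set $B \subseteq X$ such that $d(gp,gq) = d(p,q)$ whenever $p$ and $q$ lie in the same component of $\Gamma - B$. Such maps form a subgroup $I(\Gamma)$ of $Q(\Gamma)$, and $\FSym \leq I(\Gamma)$.
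\end{definition}

\begin{definition} (Inverse graphs)
Suppose that we are given finitely many injective partial maps $p \mapsto pa$ from $X$ to $X$, and that this family is closed under inversion. Join distinct vertices $p$ and $q$ if $q = pa$ for some $a$. Label the edge $(p,q)$ by $\{ a \mid pa = q \}$ and the vertex $p$ by $\{ a \mid pa = p \}$. The result is a deterministically labelled graph, or \emph{inverse graph}.

In an inverse graph, $\phi$ is regular at $p$ exactly when, for each $a$, either $pa$ and $(\phi p)a$ are both undefined or $\phi(pa) = (\phi p)a$.
\end{definition}

\begin{example} \label{example:basic}
If $\Gamma$ is a tree, then $I(\Gamma) = Q(\Gamma)$, since an injective adjacency-preserving map of a subtree into a tree is isometric. The binary tree, with the maps sending a vertex to its left and right children (and their inverses), is an inverse graph whose quasi-automorphism group is $QV$.

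The right Cayley graph $\Gamma$ of a finitely generated group $H$ is also an inverse graph. If $g$ is regular at each vertex of a connected set, then $g$ is a left translation on that set. So again $I(\Gamma) = Q(\Gamma)$, and the same holds for any isometrically embedded subgraph of $\Gamma$. The subgroup $\FSym \rtimes H$ of $Q(\Gamma)$ is finitely generated for every such $H$.
\end{example}

\subsection{A criterion for context-freeness}

\begin{definition} (Context-free graphs \cite{MS2})
An \emph{end-cone at level $n$} is a component of the subgraph spanned by $\{ p \mid |p| \geq n \}$. Its \emph{frontier} is its set of vertices of norm $n$. The graph $\Gamma$ is \emph{context-free} if there are finitely many end-cones up to isomorphisms that preserve labels and frontiers.
\end{definition}

The next definition is a based version of Manning's criterion \cite{Manning} for a space to be quasi-isometric to a tree.

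\begin{definition} (Bottlenecks)
The graph $\Gamma$ has the \emph{bottleneck property with constant $b$} if, whenever $x$ lies on a geodesic from $o$ to $z$, every path from $o$ to $z$ contains a vertex within distance $b$ of $x$.
\end{definition}

\begin{definition} (Branches)
For $A \subseteq X$, let $\partial A$ be the set of vertices of $A$ having a neighbor outside $A$. An \emph{$M$-branch} is a pair $(A,a)$, where $A$ is connected, $o \notin A$, $a \in \partial A$, and every vertex of $\partial A$ is within distance $M$ of $a$.
\end{definition}

\begin{lemma} \label{lemma:branch}
Let $\phi$ be an injective partial map that is regular at each vertex of its domain of norm greater than $c$, and sends no such vertex to $o$. Let $(A,a)$ be an $M$-branch such that $|a| > c+M$ and $\phi a$ is defined. Then $\phi$ restricts to an isomorphism $A \rightarrow \phi A$ carrying $\partial A$ onto $\partial (\phi A)$, and $(\phi A, \phi a)$ is an $M$-branch.
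\end{lemma}

\begin{proof}
The ball of radius $c$ about $o$ is connected, misses $\partial A$, and contains $o \notin A$. It therefore misses $A$. Thus $A$ and the $M$-ball about $a$ are connected sets that contain $a$ and have only vertices of norm greater than $c$. It follows that $\phi$ is defined and regular throughout both sets. Regularity on $A$ gives the isomorphism, and regularity on the ball shows that $\partial(\phi A)$ lies within distance $M$ of $\phi a$. Finally, $o \notin \phi A$ by hypothesis.
\end{proof}

\begin{proposition} \label{proposition:criterion}
Suppose that $\Gamma$ has the bottleneck property with constant $b$. Then every frontier has diameter at most $M = 4b+2$.

Suppose also that $\Phi$ is a finite set of injective partial maps, each regular at all but finitely many vertices of its domain, and that every vertex is sent to $o$ by some composition of members of $\Phi$. Then $\Gamma$ is context-free.
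\end{proposition}

\begin{proof}
Let $p$ and $q$ lie in the frontier of an end-cone $A$ at level $n$. We may assume that $n > b$. Let $x$ be the vertex at distance $b+1$ from $p$ on a geodesic from $o$ to $p$. Travel along a geodesic from $o$ to $q$, and then through $A$ to $p$. This path contains a vertex $q'$ with $d(x,q') \leq b$. Since $|q'| < n$, the vertex $q'$ lies on the geodesic to $q$. Since $|q'| \geq n - 2b - 1$, we get $d(p,q) \leq (b+1) + b + (2b+1) = M$.

An end-cone at a level $n \geq 1$, together with a vertex of its frontier, is thus an $M$-branch $(A,a)$, and $\partial A$ is the frontier. Choose $c$ so that Lemma \ref{lemma:branch} applies to all members of $\Phi$. Apply, one map at a time, a composition that sends $a$ to $o$, and stop as soon as the image of $a$ has norm at most $c+M$. This gives an isomorphism from $(A,\partial A)$ to $(A', \partial A')$, where $\partial A'$ lies in the ball of radius $c+2M$ about $o$. There are only finitely many such sets $A'$, since each is a component of the graph obtained by deleting some edges that meet this ball.
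\end{proof}

\section{Finite presentations and bottlenecks} \label{section:main}

Throughout this section, $G$ is a group with $\FSym \leq G \leq I(\Gamma)$, and $S$ is a finite symmetric generating set for $G$. The property $FP_{2}$ is not used until Subsection \ref{subsection:cocycle}.

\subsection{Sectors} \label{subsection:sectors}

For an integer $c \geq 1$, call the components of $\{ p \mid |p| > c \}$ \emph{sectors}. We fix $c$ so large that each $s \in S$ is regular at every vertex of norm greater than $c$, preserves distances on each sector, and satisfies
\[ \big| \, |sp| - |p| \, \big| \leq c \qquad (p \in X). \]
This is possible. If $c_{0}$ has the first two properties, then following a geodesic from $o$ to $p$ shows that $|sp| \leq |p| + \max \{ |sq| : |q| \leq c_{0}+1 \}$. The first two properties persist when $c_{0}$ is increased, and $S$ is symmetric.

We also fix $c_{1} \geq 3c+1$ such that any two vertices of norm $c+1$ in the same sector are joined, inside that sector, by a path whose vertices have norm at most $c_{1}$.

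Any path that leaves a sector $C$ passes through a vertex of norm at most $c$. Therefore, for $p \in C$ and $q \notin C$,
\begin{equation} \label{equation:wedge}
d(p,q) \geq |p| - c \qquad \text{and} \qquad d(p,q) \geq |p| + |q| - 2c.
\end{equation}
We write $(p \cdot q)_{x} = \frac{1}{2} \big( d(x,p) + d(x,q) - d(p,q) \big)$ for the Gromov product. By (\ref{equation:wedge}),
\begin{equation} \label{equation:Gromov}
(p \cdot q)_{x} \geq |x| - 2c \qquad \text{if } x \in C \text{ and } p, q \notin C.
\end{equation}

\begin{lemma} \label{lemma:linear}
Let $\ell(p)$ be the least length of a word in $S$ that sends $p$ to $o$. There is an integer $L$ such that $\ell(p) \leq L|p|$ for all $p \in X$.
\end{lemma}

\begin{proof}
Let $L = \max \{ \ell(q) : |q| \leq c+1 \}$. Suppose that $p$ and $q$ are adjacent. Apply a shortest word sending $p$ to $o$, and stop as soon as the image of $p$ has norm at most $c$. The image of $q$ is still adjacent to the image of $p$, so $\ell(q) \leq \ell(p) + L$. Now use induction on the norm.
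\end{proof}

\subsection{Routes and their costs}

A failure of the bottleneck property gives a path that goes around a large ball and joins two opposite points of it. The generators need not preserve such paths, so we allow approximate versions of them.

\begin{definition} (Routes)
A \emph{$\rho$-route about $x$} is a sequence of vertices $P = (p_{0}, \ldots, p_{n})$ such that $d(x,p_{i}) \geq \rho$ for all $i$. Its \emph{cost} is
\[ \cost(P) = (p_{0} \cdot p_{n})_{x} + \sum_{i=1}^{n} J(p_{i-1},p_{i}), \qquad J(p,q) = \max \{ d(p,q) - 1, 0 \}. \]
\end{definition}

All terms in the cost are non-negative. A route of cost $0$ is a path (with pauses allowed) whose endpoints are joined by a geodesic through $x$. The next lemma lets us push a route into the sector of $x$. Its main point is that this is free unless $|x|$ is close to $\rho$.

\begin{lemma} \label{lemma:repair} (Repairing a route)
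Let $x$ lie in a sector $C$. Let $P$ be a $\rho$-route about $x$ that is not contained in $C$, with $\cost(P) < |x| - 2c$. There is a $\rho$-route $P'$ about $x$, contained in $C$, such that:
\begin{enumerate}
\item $\cost(P') \leq \cost(P) + 2c+2$;
\item $\cost(P') \leq \cost(P)$ if $\big| \, |x| - \rho \, \big| \geq c_{1}$;
\item $P$ and $P'$ have a common vertex of norm at most $\cost(P) + c + 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{equation:Gromov}), at least one endpoint of $P$ lies in $C$. After reversing $P$ if necessary, we may assume that $p_{n} \in C$. Let $p_{i}$ and $p_{j}$ be the first and last terms outside $C$, and put $q = p_{j+1} \in C$. By (\ref{equation:wedge}),
\[ |q| \leq d(p_{j},q) + c \leq \cost(P) + c + 1. \]
Both constructions below retain $q$, so (3) will hold.

Suppose first that $|x| \geq \rho + c_{1}$. Then every vertex of norm at most $c_{1}$ is at distance at least $\rho$ from $x$. Follow a geodesic from $q$ to $p_{j}$, and let $b$ be the vertex just before it first leaves $C$. Define $a$ in the same way, using a geodesic from $p_{i-1}$ to $p_{i}$ if $i > 0$, and a geodesic from $x$ to $p_{0}$ if $i = 0$. Both $a$ and $b$ have norm $c+1$. Obtain $P'$ by replacing $p_{i}, \ldots, p_{j}$ with a path in $C$ from $a$ to $b$ whose vertices have norm at most $c_{1}$. The sum of the $J$-terms does not increase. If $i=0$, then $(a \cdot p_{n})_{x} \leq (p_{0} \cdot p_{n})_{x}$, because $a$ lies on a geodesic from $x$ to $p_{0}$. Thus $\cost(P') \leq \cost(P)$.

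Now suppose that $|x| < \rho + c_{1}$. Obtain $P'$ by deleting $p_{i}, \ldots, p_{j}$. If $p \in C$ and $p' \notin C$ are terms of $P$, then (\ref{equation:wedge}) gives
\begin{equation} \label{equation:J}
J(p,p') \geq |p| - c - 1, \qquad \text{and} \qquad J(p,p') \geq |p| + c \quad \text{if } |x| \leq \rho - c_{1}.
\end{equation}
For the second inequality, note that $|p'| \geq \rho - |x| \geq 3c+1$.

If $i > 0$, then the deletion removes the terms $J(p_{i-1},p_{i})$ and $J(p_{j},q)$ from the cost, and adds only $J(p_{i-1},q) \leq |p_{i-1}| + |q|$. So (1) and (2) follow from (\ref{equation:J}). If $i = 0$, then the deletion removes $J(p_{j},q)$ and changes the Gromov product. By (\ref{equation:wedge}) and the triangle inequality,
\begin{align*}
2(q \cdot p_{n})_{x} - 2(p_{0} \cdot p_{n})_{x} &= d(x,q) - d(q,p_{n}) - d(x,p_{0}) + d(p_{0},p_{n}) \\
&\leq (|x| + |q|) - (|p_{n}| - |q|) - (|x| + |p_{0}| - 2c) + (|p_{0}| + |p_{n}|) \\
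&= 2|q| + 2c.
\end{align*}
Again (1) and (2) follow from (\ref{equation:J}).
\end{proof}

\subsection{Moving a route toward the basepoint}

We set
\[ D = 6Lc_{1}(2c+2). \]
It is essential that this constant does not depend on the numbers $R_{\ast}$ and $R$ below.

\begin{proposition} \label{proposition:transport}
Suppose that $\Gamma$ does not have the bottleneck property. Let $R_{\ast} \geq D + 2c$ and $R \geq \max \{ R_{\ast}, c_{1} \}$ be integers. There are an integer $\rho > R$, generators $s_{1}, \ldots, s_{T} \in S$, and vertices $x_{0}, w_{0}$ such that, with $x_{t} = s_{t}x_{t-1}$ and $w_{t} = s_{t}w_{t-1}$:
\begin{enumerate}
\item $|x_{t}| > R_{\ast}$ for $t < T$, and $R_{\ast} - c < |x_{T}| \leq R_{\ast}$;
\item $|w_{0}| \leq D + c + 1$, and $x_{t}$ and $w_{t}$ lie in the same sector for each $t < T$;
\item $w_{T}$ lies on a $\rho$-route about $x_{T}$ of cost at most $D$.
\end{enumerate}
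\end{proposition}

\begin{proof}
There are a geodesic $\gamma$ from $o$ to a vertex $z$, a vertex $x$ on $\gamma$, and a path from $o$ to $z$ that stays at distance greater than $2R$ from $x$. Let $s_{k} \cdots s_{1}$ be a shortest word sending $x$ to $o$, and put $x_{t} = s_{t} \cdots s_{1} x$.

We first choose $\rho$. Call a time $t$ \emph{critical for $\rho$} if $\big| \, |x_{t}| - \rho \, \big| < c_{1}$. Suppose that $t$ is critical for some $\rho \in \{ R+1, \ldots, 2R \}$. Then $|x_{t}| < 3R$, so $k - t = \ell(x_{t}) < 3LR$ by Lemma \ref{lemma:linear}. There are thus at most $3LR$ such times, and each is critical for fewer than $2c_{1}$ integers. By averaging, some $\rho \in \{ R+1, \ldots, 2R \}$ has at most $6Lc_{1}$ critical times. Fix this $\rho$.

The geodesic $\gamma$ has two vertices at distance $\rho$ from $x$. Start at the first, go back along $\gamma$ to $o$, follow the given path to $z$, and go back along $\gamma$ to the second. This is a $\rho$-route $P_{0}$ about $x_{0}$ that has cost $0$ and contains $o$.

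Let $T$ be the first time at which $|x_{T}| \leq R_{\ast}$. Then $T \geq 1$, and (1) holds. For $t < T$, let $C_{t}$ be the sector of $x_{t}$. Given $P_{t}$, put $P'_{t} = P_{t}$ if $P_{t} \subseteq C_{t}$, and otherwise let $P'_{t}$ be the route given by Lemma \ref{lemma:repair}. Set $P_{t+1} = s_{t+1}P'_{t}$. Since $s_{t+1}$ preserves distances on $C_{t}$, this is a $\rho$-route about $x_{t+1}$ with the same cost as $P'_{t}$. The cost rises only at critical times, and then by at most $2c+2$. So it never exceeds $D$. In particular, $\cost(P_{t}) \leq D < |x_{t}| - 2c$ for $t < T$, and the lemma does apply whenever it is needed.

Let $t_{0} < T$ be the last time at which a repair is made. There is such a time, since $o$ lies on $P_{0}$. By Lemma \ref{lemma:repair}(3), $P'_{t_{0}}$ has a vertex of norm at most $D+c+1$. The successive images of this vertex lie on all the later routes. We take it as $w_{0}$, discard the times before $t_{0}$, and renumber.
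\end{proof}

\subsection{Conclusion: Proof of context-freeness} \label{subsection:cocycle}

\begin{proposition} \label{proposition:bottleneck}
If $G$ has type $FP_{2}$ over $\mathbb{Q}$, then $\Gamma$ has the bottleneck property.
\end{proposition}

\begin{proof}
Form the Cayley graph of $G$ with an edge from $g$ to $sg$ for each $s \in S$. By hypothesis, its rational cycle space is a finitely generated $\mathbb{Q}G$-module. So there is $r \geq 1$ such that this space is spanned by closed paths of length at most $r$. Set
\[ R_{0} = D + 2c, \qquad R_{1} = R_{0} + rc, \qquad R_{\ast} = R_{1} + c + 1. \]
Choose $\lambda$ so that every transposition of two vertices of norm at most $R_{\ast}+1$ is a word of length at most $\lambda$ in $S$. Set
\[ N = R_{\ast} + 1 + c\lambda, \qquad R = N + D + c + 1 + c_{1}. \]
Suppose that the bottleneck property fails, and apply Proposition \ref{proposition:transport}. Write $x = x_{T}$ and $w = w_{T}$, and let $(p_{0}, \ldots, p_{n})$ be the route in (3).

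\emph{A function on tuples.} The group $G$ acts diagonally on the set of tuples $\mathbf{v} = (v, v_{0}, \ldots, v_{n}) \in X^{n+2}$. We call $|v|$ the \emph{level} of $\mathbf{v}$. A generator changes the level by at most $c$. Let $\mathbf{x} = (x, p_{0}, \ldots, p_{n})$. Put $f(\mathbf{v}) = 1$ if all distances between coordinates of $\mathbf{v}$ equal the corresponding distances in $\mathbf{x}$, and $f(\mathbf{v}) = 0$ otherwise. We claim that, for $s \in S$,
\begin{equation} \label{equation:constant}
f(s\mathbf{v}) = f(\mathbf{v}) \quad \text{if the levels of } \mathbf{v} \text{ and } s\mathbf{v} \text{ both lie in } (R_{0}, N].
\end{equation}
By symmetry, it is enough to consider the case $f(\mathbf{v}) = 1$. Then $(v_{0}, \ldots, v_{n})$ is a $\rho$-route about $v$ of cost at most $D < |v| - 2c$. Its vertices have norm at least $\rho - N > D + c + 1$. By Lemma \ref{lemma:repair}(3), the route must be contained in the sector of $v$. So $s$ preserves all the distances in question, which proves (\ref{equation:constant}).

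\emph{A cochain that vanishes on relations.} For $s \in S$, define
\[ \omega(\mathbf{v},s) = \begin{cases} f(s\mathbf{v}) - f(\mathbf{v}) & \text{if } \mathbf{v} \text{ and } s\mathbf{v} \text{ both have level at most } R_{1}, \\ 0 & \text{otherwise.} \end{cases} \]
Since $\omega(s\mathbf{v},s^{-1}) = -\omega(\mathbf{v},s)$, we obtain a $1$-cochain on the Cayley graph by assigning $\omega(g\mathbf{x},s)$ to the edge from $g$ to $sg$.

Consider a closed path of length at most $r$. If all the tuples along it have level at most $R_{1}$, then the sum of $\omega$ telescopes to $0$. Otherwise all the levels exceed $R_{1} - rc = R_{0}$, and every term of the sum is $0$, by (\ref{equation:constant}). By the choice of $r$, it follows that $\omega$ sums to $0$ around every closed path in the Cayley graph.

\emph{A relation on which it does not vanish.} Choose a geodesic from $x$ to $w$, and let $x'$ and $w'$ be the neighbors of $x$ and $w$ on it. Since $d(x,w) \geq \rho \geq 3$, the transpositions $\tau = (x \; x')$ and $\kappa = (w \; w')$ have disjoint supports. Thus $\kappa \tau \kappa \tau = 1$.

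Represent $\tau$ by a word of length at most $\lambda$, and apply this word to any tuple $\mathbf{v}$ with first coordinate $x$ or $x'$. All the levels encountered are at most $N$. If a step has one end above level $R_{1}$, then both of its ends are above level $R_{0}$, so $f$ does not change at that step, by (\ref{equation:constant}). The sum of $\omega$ along the word is therefore $f(\tau \mathbf{v}) - f(\mathbf{v})$.

Next let $u = s_{T} \cdots s_{1}$. Each $s_{t}$ is regular at $x_{t-1}$ and at $w_{t-1}$. So, as we apply $u^{-1}$ one letter at a time, the image of $x'$ stays adjacent to that of $x$, and the image of $w'$ stays adjacent to that of $w$. In particular, $\sigma = u^{-1} \kappa u$ transposes $w_{0}$ with one of its neighbors. Since $|w_{0}| \leq D+c+1 \leq R_{\ast}$, the element $\sigma$ is a word of length at most $\lambda$. Represent $\kappa$ by the resulting word $u \sigma u^{-1}$, and apply it to any tuple with first coordinate $x$ or $x'$. During $u^{-1}$, and again during $u$, the first coordinate is always within distance $1$ of some $x_{t}$. (Here we use that $\sigma$ fixes $u^{-1}x$ and $u^{-1}x'$.) The level is then at least $R_{\ast} - c > R_{1}$. During $\sigma$, the level is at least
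\[ |x_{0}| - 1 - c\lambda \geq \rho - (D+c+1) - 1 - c\lambda > R_{1}, \]
because $d(x_{0},w_{0}) = d(x,w) \geq \rho$. Thus $\omega$ vanishes at every step of this word.

The relation $\kappa\tau\kappa\tau = 1$ now gives a closed path, which passes in turn through the tuples $\mathbf{x}$, $\tau\mathbf{x}$, $\kappa\tau\mathbf{x}$, $\kappa\mathbf{x}$, $\mathbf{x}$. The sum of $\omega$ around it is
\[ f(\tau\mathbf{x}) - f(\mathbf{x}) + f(\kappa\mathbf{x}) - f(\kappa\tau\mathbf{x}). \]
We have $f(\mathbf{x}) = 1$. Since $w$ is a coordinate of $\mathbf{x}$, and each of $d(x',w)$, $d(x,w')$, and $d(x',w')$ is less than $d(x,w)$, the other three values of $f$ are $0$. The sum is $-1$, which is a contradiction.
\end{proof}

\begin{theorem} \label{theorem:main}
Let $\Gamma$ be an infinite, connected, locally finite graph, with or without labels. If some group $G$ with $\FAlt \leq G \leq I(\Gamma)$ has type $FP_{2}$ over $\mathbb{Q}$, then $\Gamma$ has the bottleneck property and is context-free. In particular, this holds if $G$ is finitely presented.
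\end{theorem}

\begin{proof}
The group $G$ has index at most two in $G \cdot \FSym$, so we may assume that $\FSym \leq G$. A group of type $FP_{2}$ over $\mathbb{Q}$ has a finite symmetric generating set $S$. Apply Proposition \ref{proposition:bottleneck}, and then Proposition \ref{proposition:criterion} with $\Phi = S$.
\end{proof}

\section{Embeddings into $QV$} \label{section:QV}

The \emph{Schreier graph} of a permutation group with a finite symmetric generating set $S$ is the inverse graph defined by the maps $p \mapsto sp$ $(s \in S)$. We will use one direction of the characterization mentioned in the introduction.

\begin{theorem} \cite[Theorem A]{BDPR}, \cite{Jaspars} \label{theorem:BDPR}
If a finitely generated group has a faithful transitive action whose Schreier graph is context-free, then the group embeds in $V$. \qed
\end{theorem}

Theorem \ref{theorem:main} concerns $\Gamma$, whereas Theorem \ref{theorem:BDPR} concerns a different graph on the same vertex set. The next proposition passes from one to the other.

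\begin{proposition} \label{proposition:dual}
Let $\Gamma$ be an inverse graph with the bottleneck property, and let $G$ be a finitely generated group with $\FSym \leq G \leq I(\Gamma)$. The Schreier graph $\Delta$ of the action of $G$ on $X$ is context-free.
\end{proposition}

\begin{proof}
Let $S$ and $c$ be as in Subsection \ref{subsection:sectors}, and let $M$ be the bound on the frontiers of $\Gamma$ from Proposition \ref{proposition:criterion}. Norms are always measured in $\Gamma$. Call a path $p_{0}, \ldots, p_{n}$ in $\Delta$ \emph{high} if $|p_{t}| \geq \max \{ |p_{0}|, |p_{n}| \} - c$ for all $t$. We first show that there is a constant $M'$ such that the endpoints of every high path are within $\Delta$-distance $M'$.

Put $m = 2c+M+1$. If $|p_{0}| \leq m$, then $|p_{n}| \leq m+c$, and there are only finitely many possible pairs of endpoints. So assume that $k = |p_{0}| - m > 0$. Let $A$ be the end-cone of $\Gamma$ at level $m$ that contains $p_{0}$, and choose $a \in \partial A$ joined to $p_{0}$ by a path of length $k$ in $A$. Let $g_{t}$ be the product of the first $t$ generators along the high path, so that $p_{t} = g_{t}p_{0}$. If $g_{t}$ carries $(A,a)$ isomorphically onto an $M$-branch, then
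\[ |g_{t}a| \geq |p_{t}| - k \geq m - c > c + M. \]
Lemma \ref{lemma:branch} then shows that $g_{t+1}$ does the same. By induction, so does $g_{n}$.

A geodesic of $\Gamma$ from $o$ to $p_{n}$ enters $g_{n}A$ for the last time at a vertex $b \in \partial(g_{n}A)$. The rest of this geodesic pulls back to a path from $\partial A$ to $p_{0}$, so it has length at least $k$. Thus $|b| \leq |p_{n}| - k \leq m + c$, and $|g_{n}a| \leq m + c + M$. Since $\Gamma$ is an inverse graph and $A$ is connected, the restriction $g_{n}|_{A}$ is determined by $a$ and $g_{n}a$. So only finitely many restrictions occur. Fix one element of $G$ realizing each of them. One of these elements sends $p_{0}$ to $p_{n}$, and this gives the bound $M'$.

We next show that $\Delta$ has the bottleneck property. Let $\gamma$ be a path in $\Delta$ from $o$ to $z \neq o$. For $1 \leq j \leq |z|$, let $\gamma[j]$ be the vertex that follows the last vertex of norm less than $j$. Then $|\gamma[j]| < j + c$, and all norms from $\gamma[j]$ onward are at least $j$. Hence the subpaths from $\gamma[j]$ to $\gamma[j+1]$, and the subpath from $\gamma[|z|]$ to $z$, are high. If $\gamma$ is a geodesic of $\Delta$, it follows that each of its vertices other than $o$ is within $\Delta$-distance $M'$ of some $\gamma[j]$. If $\gamma'$ is another path in $\Delta$ from $o$ to $z$, then the path that runs along $\gamma$ from $\gamma[j]$ to $z$, and back along $\gamma'$ to $\gamma'[j]$, is also high. So $\Delta$ has the bottleneck property with constant $2M'$.

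Finally, let $\Phi$ be the set of partial maps that define the inverse graph $\Gamma$. If $\phi \in \Phi$ is defined at $p$ and $|p| > c$, then $\phi(sp) = s\phi(p)$ for all $s \in S$, because each $s$ is regular at $p$. This says exactly that $\phi$ is regular at $p$ with respect to $\Delta$. Since $\Gamma$ is connected, every vertex is sent to $o$ by a composition of members of $\Phi$. So $\Delta$ is context-free, by Proposition \ref{proposition:criterion}.
\end{proof}

\begin{theorem} \label{theorem:universal}
Let $\Gamma$ be an inverse graph, and let $\FAlt \leq G \leq I(\Gamma)$. If $G$ has type $FP_{2}$ over $\mathbb{Q}$, then $G$ embeds in $V$ and in $QV$. In particular, $G$ has context-free coword problem.
\end{theorem}

\begin{proof}
As before, we may assume that $\FSym \leq G$. Theorem \ref{theorem:main}, Proposition \ref{proposition:dual}, and Theorem \ref{theorem:BDPR} give an embedding in $V$. The group $V$ embeds in $QV$ (see \cite{BMN}), and its finitely generated subgroups have context-free coword problem \cite{LS}.
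\end{proof}

\section{The $F_{\infty}$ property for Cayley graphs} \label{section:Finfinity}

Until Subsection \ref{subsection:Cayley}, $H$ will be a finitely generated virtually free group that is not virtually cyclic, and $\Gamma$ will be its labelled Cayley graph, so that $X = H$. We will prove that $Q(\Gamma)$ has type $F_{\infty}$.

\subsection{Brown's criterion and the Nerve Theorem}

\begin{theorem} \cite{Brown} \label{theorem:Brown}
Let a group act cellularly, with finite cell stabilizers, on a contractible complex $K$. Suppose that $K$ is an increasing union of invariant cocompact subcomplexes $K_{j}$, and that, for each $m$, the complex $K_{j}$ is $m$-connected for all large $j$. Then the group has type $F_{\infty}$. \qed
\end{theorem}

We need only the following special case of the Nerve Theorem.

\begin{theorem} \cite{Bjorner} \label{theorem:nerve}
Let a simplicial complex be the union of finitely many subcomplexes. If the intersection of every non-empty family of these subcomplexes is non-empty and $m$-connected, then the complex is $m$-connected. \qed
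\end{theorem}

\subsection{A cubical complex}

The construction in this subsection is of a standard kind; compare \cite{Brown2, FH1, Stein}.

The group $H$ acts cocompactly, with finite stabilizers, on a locally finite tree $\mathcal{T}$ \cite{KPS}. After passing to the minimal invariant subtree and suppressing vertices of valence two, we may assume that all valences are at least three. (Inversions are allowed.) Fix a vertex $\ast$ of $\mathcal{T}$ and put $\pi(h) = h \ast$. The map $\pi : \Gamma \rightarrow \mathcal{T}$ is a quasi-isometry.

For an oriented edge $e$, let $\mathcal{T}_{e}$ be the half-tree into which $e$ points, and let $X_{e} = \pi^{-1}(\mathcal{T}_{e})$. The \emph{children} of $e$ are the oriented edges other than $\bar{e}$ that start at the terminal vertex $v$ of $e$, together with the elements of $\pi^{-1}(v)$. For $p \in H$, put $X_{p} = \{ p \}$. Thus $X_{e}$ is the disjoint union of the sets $X_{\delta}$, as $\delta$ runs over the children of $e$. We record two facts.
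\begin{enumerate}
\item[(a)] A bijection of $X$ lies in $Q(\Gamma)$ if and only if it is a left translation on $X_{e}$ for every sufficiently distant edge $e$ pointing away from $\ast$. Indeed, since $\pi$ is a quasi-isometry, only finitely many edges of $\Gamma$ leave $X_{e}$, and any two elements of $X_{e}$ are joined by a path whose image stays uniformly close to $\mathcal{T}_{e}$.
\item[(b)] For any oriented edges $e$ and $e'$, some descendant of $e$ lies in the orbit of $e'$. Indeed, $H$ is a non-elementary hyperbolic group, so it has a hyperbolic element $h$ whose attracting end lies in $\mathcal{T}_{e}$ and whose repelling end does not lie in $\mathcal{T}_{e'}$. We can take $h^{k}e'$ for large $k$.
\end{enumerate}

\begin{definition} (Pieces and vertices)
Let $\delta$ be an oriented edge or an element of $H$. A \emph{chart} on $\delta$ is an injection $\phi : X_{\delta} \rightarrow X$ that is a left translation on $X_{e}$ for every sufficiently distant descendant $e$ of $\delta$. We identify $(\phi,\delta)$ with $(\phi \circ h, h^{-1}\delta)$ for $h \in H$. An equivalence class is a \emph{piece}, and its \emph{type} is the $H$-orbit of $\delta$. Let $Y$ be the finite set of types. The elements of $H$ form a single type, which we denote $0$; the other types are \emph{edge types}.

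A \emph{vertex} is a finite set of pieces whose images partition $X$. Its \emph{type vector} $\nu \in \mathbb{N}^{Y}$ records the number of pieces of each type.
\end{definition}

\begin{definition} (Moves and cubes)
An \emph{expansion} of a vertex replaces a piece of edge type by its restrictions to the children. A \emph{contraction} is the inverse of an expansion, and a \emph{move} is either of these. Expanding a piece of type $i$ adds a vector $r_{i} \neq 0$ to the type vector. Two moves at a vertex are \emph{disjoint} if they replace disjoint sets of pieces.

A vertex and a set of $k$ of its pieces of edge type determine a $k$-cube, whose corners are obtained by expanding subsets of these pieces. Let $K$ be the resulting cubical complex.
\end{definition}

The simplices in the link of a vertex are the sets of pairwise disjoint moves. Any collection of pieces that has the same types as the children of an edge (with multiplicity) can be contracted, by gluing charts. There are only finitely many ways to do so, because stabilizers in $H$ are finite. So $K$ is locally finite.

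\begin{proposition} \label{proposition:K}
The complex $K$ is contractible. The group $Q(\Gamma)$ acts on $K$ with finite cell stabilizers, and two vertices lie in the same orbit if and only if they have the same type vector.
\end{proposition}

\begin{proof}
The group acts by composition with charts. If two vertices have the same type vector, then matching their charts defines a bijection of $X$, which lies in $Q(\Gamma)$ by (a). An element fixing a vertex arises from such a matching of the vertex with itself, and there are finitely many of these.

Write $u \leq v$ if $v$ is obtained from $u$ by expansions. For all large $k$, any given vertex can be expanded to the one consisting of the inclusions of the sets $X_{e}$, for the edges $e$ pointing away from $\ast$ at distance $k$, and of the remaining points. The poset of vertices is thus directed, and so contractible. Its order complex contains a subdivision of $K$, and we compare the two by the argument of Stein and Brown \cite{Brown2, Stein}. Suppose that $u < v$ are not opposite corners of a cube. For $w \in (u,v]$, let $w^{\circ}$ be the result of expanding, once each, the pieces of $u$ that do not belong to $w$. The inequalities $w \geq w^{\circ} \leq v^{\circ}$ contract the open interval $(u,v)$. Adding these intervals $[u,v]$ to $K$, in order of length, therefore does not change the homotopy type.
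\end{proof}

\subsection{A height function}

The usual height of a vertex is its number of pieces, and this does not work here. For a free group of rank two, for instance, repeated expansion along the axis of a generator produces arbitrarily many pieces, but only boundedly many disjoint contractions. We will use a height that penalizes the scarcity of any type.

Let $\Lambda \subseteq \mathbb{R}^{Y}$ be the span of the vectors $r_{i}$. Since $K$ is connected, all type vectors lie in one coset of $\Lambda$.

\begin{lemma} \label{lemma:Euler}
Every non-zero vector in $\Lambda$ has a non-zero coordinate of edge type.
\end{lemma}

\begin{proof}
For a real number $t$ and a vertex $v$ of $\mathcal{T}$, put
\[ F(v) = t \left( 1 - \tfrac{1}{2} \deg v \right) - \# \pi^{-1}(v). \]
All valences exceed two, so we can choose $t$ to make $\sum F(v)/\# H_{v} = 0$, where $v$ runs over orbit representatives and $H_{v}$ is the stabilizer. The Laplacian on $H$-invariant functions is self-adjoint for the weights $1/\# H_{v}$, and its kernel consists of the constants. So there is an invariant function $\psi$ with $\sum_{v' \sim v} (\psi(v') - \psi(v)) = F(v)$ for all $v$.

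Give an edge from $v$ to $v'$ the weight $t/2 + \psi(v') - \psi(v)$, and give each element of $H$ the weight $1$. The weights of $e$ and $\bar{e}$ add up to $t$. So do the weights of the edges leaving $v$ and of the elements of $\pi^{-1}(v)$. Hence the weight of an edge is the total weight of its children. The weights thus define a linear functional that vanishes on $\Lambda$ and is non-zero on the coordinate vector of type $0$.
\end{proof}

\begin{definition} (Height)
For $\nu \in [0,\infty)^{Y}$, put $\| \nu \| = \sum \nu_{i}$ and
\[ \eta(\nu) = (\# Y + 1) \| \nu \| - \Big( \sum_{i \in Y} \sqrt{\nu_{i}} \Big)^{2}. \]
We order vectors by the value of $\eta$, and break ties lexicographically. A vertex is \emph{higher} than another if its type vector is larger in this order.
\end{definition}

The function $\eta$ is homogeneous of degree one. It is convex, since each $\sqrt{\nu_{i}\nu_{j}}$ is concave. Also $\eta(\nu) \geq \| \nu \|$, by the Cauchy--Schwarz inequality, so each type vector has only finitely many predecessors.

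Each cube has a unique highest corner. To see this, extend the type vector affinely over the cube. By convexity, the largest point of the image is an extreme point. Its preimage is a face on which the type vector is constant, and such a face is a single corner because $r_{i} \neq 0$ for all $i$. The \emph{descending link} $\dlk(v)$ is the subcomplex of the link given by the cubes whose highest corner is $v$.

\subsection{Analysis of descending links}

\begin{lemma} \label{lemma:steep}
Let $N \geq 1$. For all but finitely many type vectors $\nu$, there is a vector $r = \pm r_{i}$ such that:
\begin{enumerate}
\item a vertex with type vector $\nu$ has $N$ pairwise disjoint moves, each of which adds $r$ to the type vector;
\item $\eta(\nu' + r) < \eta(\nu')$ for every $\nu' \in \mathbb{N}^{Y}$ within $\ell^{1}$-distance $N$ of $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is an infinite sequence of distinct exceptions $\nu$. After passing to a subsequence, we may assume that $\nu / \| \nu \|$ converges to a vector $\mu$. Then $\mu \in \Lambda$, $\mu \geq 0$, and $\mu \neq 0$. We will show that the late terms of the sequence are not exceptions.

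Suppose first that all coordinates of $\mu$ are positive. Then $\eta$ is smooth near $\mu$, and $\nabla \eta(\mu) \cdot \mu = \eta(\mu) > 0$. Since $\mu \in \Lambda$, some $r = \pm r_{i}$ satisfies $\nabla \eta(\mu) \cdot r < 0$. The gradient is homogeneous of degree zero, so (2) holds eventually. So does (1), because all coordinates of $\nu$ tend to infinity.

Now suppose that some coordinate of $\mu$ is zero. By Lemma \ref{lemma:Euler}, some coordinate of edge type is positive. By (b), every type, including $0$, occurs among the descendants of every edge. So there is an edge type $i$ with $\mu_{i} > 0$ that has a child of a type $j$ with $\mu_{j} = 0$. We take $r = r_{i}$, and (1) holds eventually. To check (2), we pass from $\nu'$ to $\nu' + r$ one piece at a time. At a vector $\xi$, removing a piece of type $i$ raises $\eta$ by at most
\[ 2 \Big( \sum_{l} \sqrt{\xi_{l}} \Big) \Big/ \sqrt{\xi_{i}}, \]
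and this stays bounded because $\mu_{i} > 0$. Adding a piece of type $l$ raises $\eta$ by at most
\[ \# Y + 1 - \sqrt{\| \xi \| / (\xi_{l}+1)}. \]
This is bounded above for every $l$, and tends to $-\infty$ for $l = j$. So (2) holds eventually.
\end{proof}

\begin{proposition} \label{proposition:links}
Let $m \geq 0$. The complex $\dlk(v)$ is $m$-connected for all vertices $v$ outside finitely many orbits.
\end{proposition}

\begin{proof}
Let $k$ bound both the number of pieces replaced by a move and the $\ell^{1}$-norms of the $r_{i}$. Apply Lemma \ref{lemma:steep} with $N = k(m+2)+1$, and let $\alpha_{1}, \ldots, \alpha_{N}$ be the resulting moves at $v$. Let $E$ be the $(m+1)$-skeleton of $\dlk(v)$. Let $E_{j}$ consist of the simplices of $E$ in which every move is either equal to $\alpha_{j}$ or disjoint from it. A simplex of $E$ involves fewer than $N$ pieces, so the $E_{j}$ cover $E$.

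Suppose that $\sigma$ is empty or is a simplex of $E_{j}$, and that $\alpha_{j} \notin \sigma$. Each new corner of the cube spanned by $\sigma \cup \{ \alpha_{j} \}$ is obtained by applying $\alpha_{j}$ to a corner of the cube spanned by $\sigma$. By Lemma \ref{lemma:steep}(2), it is lower than that corner. So $\sigma \cup \{ \alpha_{j} \}$ lies in $\dlk(v)$.

Now consider an intersection of some of the subcomplexes, one of which is $E_{j}$. It contains the vertex $\alpha_{j}$, and it contains $\sigma \cup \{ \alpha_{j} \}$ for each of its simplices $\sigma$ of dimension at most $m$. Its $m$-skeleton thus lies in a cone inside it, so it is $m$-connected. By Theorem \ref{theorem:nerve}, $E$ is $m$-connected, and hence so is $\dlk(v)$.
\end{proof}

\subsection{Conclusion: The classification} \label{subsection:Cayley}

\begin{theorem} \label{theorem:Cayley}
Let $\Gamma$ be the labelled Cayley graph of an infinite finitely generated group $H$. The following are equivalent:
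\begin{enumerate}
\item $Q(\Gamma)$ has type $F_{\infty}$;
\item $Q(\Gamma)$ is finitely presented;
\item $Q(\Gamma)$ has type $FP_{2}$ over $\mathbb{Q}$;
\item $H$ is virtually free and not virtually cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ hold for all groups.

Assume (3). By Example \ref{example:basic} and Theorem \ref{theorem:main}, $\Gamma$ is context-free. A group with a context-free Cayley graph is virtually free \cite{MS1, MS2, Dunwoody}. Suppose that $H$ has an infinite cyclic subgroup $\langle z \rangle$ of finite index. The quasi-automorphisms that agree with a power of $z$ near each of the two ends form a subgroup of finite index. Counting vertices shows that the two powers are equal, so this subgroup is $\FSym \rtimes \langle z \rangle$. By a theorem of Bieri and Strebel \cite{BS}, a group of type $FP_{2}$ over $\mathbb{Q}$ that maps onto $\mathbb{Z}$ is an HNN extension of a finitely generated subgroup of the kernel. Here that subgroup is finite, so $\FSym \rtimes \langle z \rangle$ is virtually free. This is impossible, since $\FSym$ is an infinite torsion group. Thus (4) holds.

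Assume (4). Let $K_{j}$ be the subcomplex of $K$ spanned by the vertices with the $j$ smallest type vectors. It is invariant and cocompact, by Proposition \ref{proposition:K} and local finiteness. Since every cube has a unique highest corner, $K_{j+1}$ is obtained from $K_{j}$ by attaching cones over descending links. By Proposition \ref{proposition:links}, for each $m$ and all large $j$, the inclusion $K_{j} \rightarrow K_{j+1}$ induces isomorphisms on $\pi_{0}, \ldots, \pi_{m}$. The union $K$ is contractible, so $K_{j}$ is $m$-connected for large $j$. Theorem \ref{theorem:Brown} now gives (1).
\end{proof}

\section{Some generalizations and limitations} \label{section:generalization}

The proof of Proposition \ref{proposition:bottleneck} uses an integer-valued cochain whose sum around a closed path is $-1$. Theorems \ref{theorem:main} and \ref{theorem:universal} therefore hold for the property $FP_{2}$ over any field.

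For a tree, the bottleneck property is automatic, and Proposition \ref{proposition:criterion} needs only finite generation. So an ordered tree whose quasi-automorphism group is finitely generated has finitely many types of cones. Among ordered trees, those built from finite tree-like presentations, as in the last section of \cite{AAF}, are thus the only candidates for the $F_{\infty}$ property. For general graphs, finite generation is not enough, by Example \ref{example:basic}.

Context-freeness is necessary but not sufficient. The labelled line is context-free, and its group $H_{2}$ is not finitely presented. The groups $H_{n}$ also show that the equivalence of $F_{2}$ and $F_{\infty}$ in Theorem \ref{theorem:Cayley} does not extend to all graphs.

The hypothesis $\FAlt \leq G$ cannot be dropped from Theorem \ref{theorem:main}, since every finitely presented group acts on its own Cayley graph. It also matters that only finitely many edges are cut. Bieri and Sach \cite{BiSa} consider permutations of $\mathbb{Z}^{n}$ that are isometric on the members of a finite partition into orthants, and they obtain finitely presented groups for all $n \geq 2$.

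We close with the case that our argument leaves open. Let $\Gamma$ be the double cover of the labelled square grid that is branched over the center of one square. A translation of the grid lifts to a quasi-automorphism of $\Gamma$. The lift is not piecewise isometric, because the distance between the two preimages of a vertex depends on how far that vertex is from the branch point. For maps like this, the function $f$ of Subsection \ref{subsection:cocycle} need not satisfy (\ref{equation:constant}). We do not know whether $I(\Gamma)$ can be replaced by $Q(\Gamma)$ in Theorem \ref{theorem:main}.

\end{document}
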